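\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\K}{K\"{a}hler}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Radial extremal metrics induced by complex space forms]{Radial extremal K\"{a}hler metrics induced by finite dimensional complex space forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55, 32Q15}
\keywords{\K\ immersion; extremal metric; radial metric; complex space forms}

\begin{abstract}
Loi, Salis and Zuddas showed that a radial extremal \K\ metric induced by a finite dimensional complex space form has constant holomorphic sectional curvature. We give a short elementary proof of their theorem, in every dimension and for every sign of the ambient curvature. The immersion forces a linear relation in an explicit sequence of Laurent polynomials, and a comparison of their degrees determines the curvature. In dimension two one constant is left over, and it is removed by an evaluation at the origin.
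\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \K\ metric is \emph{extremal} if the $(1,0)$-part of the gradient of its scalar curvature is holomorphic. Calabi \cite{calextrem} found this condition as the Euler--Lagrange equation of a variational problem on compact manifolds. The condition itself is local, and it holds for all metrics of constant scalar curvature.

One may ask which extremal metrics occur on complex submanifolds of space forms. We write $(S^N,g^N_c)$ for $\CH^N$, $\C^N$ or $\CP^N$, according as $c<0$, $c=0$ or $c>0$, with the metric of holomorphic sectional curvature $4c$. Around each point there are coordinates $w$ in which the \K\ form is $\frac i2\partial\bar\partial\Phi_c$, where
\begin{equation}\label{model}
\Phi_c(w)=\frac1c\log(1+c|w|^2)\quad (c\neq0),\qquad \Phi_0(w)=|w|^2 .
\end{equation}
A metric is \emph{induced} by $(S^N,g_c^N)$ if it admits a \K\ (that is, holomorphic and isometric) immersion into this space; see \cite{calabi,book}.

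Loi, Salis and Zuddas \cite[Conjecture 1]{LSZ} conjectured that, for $N<\infty$, an extremal \K\ submanifold is totally geodesic if $c\le0$, and is an open part of a flag manifold if $c>0$. For Einstein metrics the first assertion is a theorem of Umehara \cite{umeE}. In the projective case, Li \cite{li} showed that extremal submanifolds extend to complete immersed ones, and Loi and Caib\u{a}r \cite{LC} proved homogeneity for compact Einstein surfaces.

\subsection{Statement of the main result}
A \K\ metric $g$ on a connected open set $M\subset\C^n$ is \emph{radial} if its \K\ form is
\[
\omega=\frac i2\partial\bar\partial f(r),\qquad r=|z|^2 .
\]
The origin need not belong to $M$. The main theorem of \cite{LSZ} confirms the conjecture for these metrics, and our purpose is to give a simpler proof of it.

\begin{theor}[{\cite[Theorem 1.1]{LSZ}}]\label{main}
Let $g$ be a radial extremal metric on $M$, $\dim M=n\geq1$, and let $\varphi:(M,g)\to(S^N,g^N_c)$ be a \K\ immersion with $N<\infty$.

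\noindent
(1) If $c\le0$, then $g$ has constant holomorphic sectional curvature $4c$ and $\varphi$ is totally geodesic.

\noindent
(2) If $c>0$, then $g=\pi^*(mg^n_c)$ for a positive integer $m$ and a holomorphic map $\pi:M\to\CP^n$. If $n\geq2$, or if $\varphi$ is injective, $\pi$ identifies $M$ with an open subset of $\CP^n$.
\end{theor}

\begin{rmk}
In \cite{LSZ}, where the theorem is described as local, (2) says that $M$ is an open subset of $\CP^n$. For non-injective immersions of curves this can only be meant locally (Example \ref{excover}), which explains our wording.
\end{rmk}

The only earlier proof known to us is the original one. In particular, the recent classification of Arezzo, Loi, Placini and Zedda \cite{ALPZ}, which concerns immersions into $\CP^\infty$, quotes it for the case $N<\infty$. That proof applies Calabi's resolvability criterion to rational functions $Q^\epsilon_k$, which express the $r$-derivatives of $e^{cf}$ (of $f$, if $c=0$). For $n=1$ it evaluates the leading coefficient of a determinant of arbitrary order in the $Q_k^\epsilon$. For $n\ge2$ it computes their extreme coefficients, and $n=2$ needs in addition a study of the endpoints of a maximal solution of the extremal equation and a descent on $k$. It ends with Calabi's classification of immersions between space forms.

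We differentiate in $\log r$ instead of $r$. The immersion then yields a linear relation with constant coefficients, the same in every dimension, and it suffices to observe that polynomials of distinct degrees are independent. The same observation produces the integer $m$. The determinants, the endpoint analysis, the descent and Calabi's classification are no longer needed. Beyond textbook facts we quote only Calabi's rigidity theorem, and only to define $\pi$ globally when $n=1$.

Several ingredients are borrowed, although we prove them here. Lemma \ref{ode} goes back to Calabi \cite{calextrem}; see also \cite{abreu} and \cite[Lemma 2.1]{LSZ}. The rank bound in Lemma \ref{rank} is the easy half of Calabi's criterion \cite{calabi}, in the spirit of Umehara \cite{umeD}. Part (ii) of that lemma appears in \cite[Lemma 3.1]{LSZ}, and part (i) is a classical fact about addition formulas \cite{levi}. Our $P_k$ are analogues of the $Q^\epsilon_k$, and the idea of looking at their extreme terms comes from \cite{LSZ}. An evaluation at $r=0$ similar to our Step~2 is made in \cite[Lemma 3.4]{ALPZ} for infinite dimensional targets.

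Section \ref{secrad} derives the extremal equation and gives two examples. Section \ref{secproof} contains two lemmas and the proof of Theorem \ref{main}.

\section{Radial extremal metrics}\label{secrad}

We work on the connected set $M\setminus\{0\}$, where $r$ ranges over an open interval. A prime denotes $d/dr$. Put
\[
t=\log r,\qquad y=\partial_tf=rf',\qquad \psi=\partial_ty=ry' .
\]
For a radial function $u$, the matrix $u_{i\bar j}=u'\delta_{ij}+u''\bar z_iz_j$ has eigenvalue $\partial_t^2u/r$ in the radial direction and $\partial_tu/r$ on its orthogonal complement. For $u=f$ this shows that $\psi>0$, and that $y>0$ if $n\geq2$. So we may use $y$ as a variable and regard $\psi$ as a function of $y$.

\begin{lem}\label{ode}
If $g$ is radial and extremal, there are $A,B,C,D\in\R$ such that
\begin{equation}\label{psi}
\psi=y-Ay^{1-n}-By^{2-n}-Cy^2-Dy^3 .
\end{equation}
\end{lem}

\begin{proof}
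The eigenvalues above give $\det(g_{i\bar j})=y^{n-1}\psi/r^n$ and
\[
\sum g^{i\bar j}u_{i\bar j}=\frac{\partial_t^2u}{\psi}+(n-1)\frac{\partial_tu}{y}=y^{1-n}\frac{d}{dy}\bigl(y^{n-1}\partial_tu\bigr).
\]
For $u=-\log\det(g_{i\bar j})$ we have $y^{n-1}\partial_tu=\frac{d}{dy}(y^n-y^{n-1}\psi)$. Hence the scalar curvature $s=\sum g^{i\bar j}\mathrm{Ric}_{i\bar j}$ is
\begin{equation}\label{scal}
s=y^{1-n}\frac{d^2}{dy^2}\bigl(y^n-y^{n-1}\psi\bigr).
\end{equation}
Since $\partial y/\partial\bar z_j=\sum_i z_ig_{i\bar j}$, the $(1,0)$-gradient of $s$ is $\frac{ds}{dy}\sum_i z_i\frac{\partial}{\partial z_i}$. If this field is holomorphic, the real function $ds/dy$ is holomorphic, hence constant. Thus $s$ is affine in $y$, and integrating \eqref{scal} twice gives \eqref{psi}.
\end{proof}

\subsection{Examples}
The following examples are not used in the proof.

\begin{example}\label{excover}
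On $M=\C\setminus\{0\}$ the potential $f=\log(1+r^2)$ gives the pull-back of $g^1_1$ by $z\mapsto[1:z^2]$. The curvature forces $m=1$, but the area of $M$ is twice that of $\CP^1$. So $\pi$ cannot be injective.
\end{example}

\begin{example}\label{exsurf}
On $\C^2\setminus\{0\}$ the potential $f=\log(r^{1/3}+r^{2/3})$ has $\psi=y-\frac29-y^2$. With $c=1$ it satisfies part (i) of Lemma \ref{rank} below, but not part (ii). This is why surfaces need a separate step.
\end{example}

\section{The proof of the main result}\label{secproof}

\subsection{Radial metrics induced by finite dimensional space forms}
Set
\[
F=\frac{e^{cf}}{c}\quad(c\neq0),\qquad F=f\quad(c=0),
\]
so that $\partial_tF=e^{cf}y$ in both cases. Fix $p\in M\setminus\{0\}$ and let $r_0=e^{t_0}=|p|^2$.

\begin{lem}\label{rank}
Let $g$ be radial and induced by $(S^N,g^N_c)$, $N<\infty$. Then, near $r_0$:
\begin{itemize}
\item[(i)] the functions $\partial_tF,\partial_t^2F,\dots,\partial_t^{N+3}F$ are linearly dependent over $\R$;
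\item[(ii)] if $n\geq2$, $F$ is a polynomial in $r$.
\end{itemize}
\end{lem}

\begin{proof}
Write the immersion $\varphi$ near $p$ in the coordinates of \eqref{model}. Then $f(|z|^2)=\Phi_c(\varphi)+h+\bar h$ with $h$ holomorphic, because two potentials of $g$ differ by a pluriharmonic function. Therefore $F(|z|^2)$ equals
\[
\frac1c|e^{ch}|^2+|e^{ch}\varphi|^2\quad(c\neq0),\qquad h+\bar h+|\varphi|^2\quad(c=0).
\]
In both cases it is a sum of at most $N+2$ products $a_\alpha\overline{b_\alpha}$ with $a_\alpha,b_\alpha$ holomorphic. So $F$ is real analytic, and for every holomorphic curve $\gamma(\zeta)$ with $\gamma(0)=p$ the matrix
\[
H_{jk}=\partial_\zeta^j\partial_{\bar\zeta}^k\,F(|\gamma|^2)\big|_{\zeta=0}
=\sum_\alpha(a_\alpha\circ\gamma)^{(j)}(0)\,\overline{(b_\alpha\circ\gamma)^{(k)}(0)},\qquad j,k\geq0,
\]
has rank at most $N+2$.

(i) Take $\gamma=e^\zeta p$. Then $t=t_0+\zeta+\bar\zeta$ and $H_{jk}=\partial_t^{j+k}F|_{t=t_0}$. A nontrivial real relation $\sum_{j=1}^{N+3}\lambda_jH_{jk}=0$, $k\geq0$, among the rows says that the analytic function $\sum_j\lambda_j\partial_t^jF$ has zero Taylor series at $t_0$.

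(ii) Take $\gamma=p+\zeta v$, with $v$ a unit vector Hermitian orthogonal to $p$. Then $r=r_0+|\zeta|^2$, so $H$ is diagonal with entries $k!\,\frac{d^kF}{dr^k}(r_0)$. Only finitely many of these can be nonzero.
\end{proof}

\subsection{The Laurent polynomials $P_k$}
Given a real Laurent polynomial $\psi(y)$ and $c\in\R$, define
\begin{equation}\label{Pk}
P_1=y,\qquad P_{k+1}=\psi\,\frac{dP_k}{dy}+cyP_k .
\end{equation}

\begin{lem}\label{degree}
If the $P_k$ are linearly dependent, then $\psi$ is a polynomial of degree at most two, and its $y^2$-coefficient $-C$ satisfies $c=mC$ for some integer $m\geq1$.
\end{lem}

\begin{proof}
Nonzero Laurent polynomials are independent if their highest exponents are distinct, and also if their lowest exponents are distinct.

Suppose that the highest term of $\psi$ is $ay^q$ with $q\geq3$, or that its lowest term is $ay^q$ with $q\le-1$. If $P_k$ has highest (respectively lowest) term $by^d$ with $d\neq0$, then that of $P_{k+1}$ is $abd\,y^{d+q-1}$, since the summand $cyP_k$ shifts exponents only by $+1$. By induction the extreme exponent of $P_k$ is $1+(k-1)(q-1)$, which is never zero because $|q-1|\geq2$. These exponents are distinct, a contradiction.

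So $\psi$ is a polynomial of degree at most two. By \eqref{Pk}, $P_k$ then has degree at most $k$, with $y^k$-coefficient $\prod_{j=1}^{k-1}(c-jC)$. If no factor $c-jC$ vanished, the degrees would again be distinct.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $\psi$ is at most quadratic.}
Let $\psi$ be the Laurent polynomial \eqref{psi}. From $\partial_tF=e^{cf}y$, $\partial_tf=y$ and $\partial_ty=\psi$ we get, by induction,
\[
\partial_t^kF=e^{cf}P_k(y),\qquad k\geq1 .
\]
By Lemma \ref{rank}(i) the $P_k$ are linearly dependent on an interval, hence as Laurent polynomials. Lemma \ref{degree} gives
\[
D=0,\qquad A=0\ \text{ if } n\geq2,\qquad B=0\ \text{ if } n\geq3,
\]
and $c=mC$ for some integer $m\geq1$. In particular $C=c/m$.

\smallskip\noindent
\emph{Step 2: $B=0$ also for $n=2$.}
Here \eqref{psi} reads
\begin{equation}\label{riccati}
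ry'=y-B-Cy^2 .
\end{equation}
By Lemma \ref{rank}(ii), near $r_0$ the function $y$ is the rational function $rF'/(cF)$, or $rF'$ if $c=0$. This rational function is nonconstant, is regular at $r=0$, and satisfies \eqref{riccati} identically. So $B=0$ will follow from $y(0)=0$, which is clear if $c=0$.

If $c\ne0$, then $y(0)=k/c$, where $k\geq0$ is the order of vanishing of the polynomial $F$ at $0$. Differentiating \eqref{riccati} gives
\[
\frac{ry''}{y'}=-2Cy .
\]
At $r=0$ the left side is the order of vanishing of $y'$, which is nonnegative, while the right side is $-2k/m$. Hence $k=0$ and $y(0)=0$.

\smallskip\noindent
\emph{Step 3: $g$ has constant holomorphic sectional curvature $4c/m$.}
If $n=1$, then \eqref{scal} gives $s=2C$, so the Gauss curvature is $2s=4C$.

If $n\geq2$, we have shown that $\psi=y-Cy^2$, that is, $f''=-C(f')^2$. Hence $1/f'=\mu+Cr$ for a constant $\mu$, and $\mu>0$ because $\psi=\mu r(f')^2$. So $f=\Phi_C(z/\sqrt\mu)$ up to an additive constant, and $z\mapsto z/\sqrt\mu$ identifies $(M,g)$ with an open subset of $(S^n,g^n_C)$.

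In both cases the conclusion extends to the origin by continuity, if $0\in M$.

\smallskip\noindent
\emph{Step 4: conclusion.}
Let $c\le0$, and let $\sigma$ be the second fundamental form of $\varphi$. The Gauss equation for \K\ submanifolds \cite[Chapter IX, \S9]{KN} gives, for every unit tangent vector $X$,
\[
2|\sigma(X,X)|^2=4c-\frac{4c}{m}\le0 .
\]
Thus $\sigma=0$ and $c/m=c$, which proves (1).

Let $c>0$. Since $g^n_{c/m}=mg^n_c$, Step 3 proves (2) for $n\geq2$. For $n=1$ it gives a holomorphic local isometry $\iota:U\to(\CP^1,mg_c^1)$ on a disc $U\subset M$, and it remains to extend $\iota$ to $M$. The Veronese map
\[
\nu[Z_0:Z_1]=\Bigl[\tbinom mj^{1/2}Z_0^{m-j}Z_1^j\Bigr]_{0\le j\le m}
\]
is a \K\ embedding of $(\CP^1,mg^1_c)$ into $(\CP^m,g_c^m)$. Using linear inclusions, we regard $\varphi$ and $\nu$ as maps into the same projective space. Calabi's rigidity theorem \cite{calabi} states that two \K\ immersions of a connected \K\ manifold into the same complex projective space differ by a unitary transformation. So we may assume $\varphi|_U=\nu\circ\iota$. The equations of the curve $\nu(\CP^1)$ then hold on $\varphi(U)$, hence on $\varphi(M)$ by the identity principle. The map $\pi=\nu^{-1}\circ\varphi$ has the required properties.
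\end{proof}

\begin{rmk}
Steps 1--3 and the Gauss equation use $\varphi$ only locally. So the curvature of $g$ is $4c/m$, and (1) holds, for any finite dimensional target of constant holomorphic sectional curvature $4c$, complete or not. Since an induced metric is real analytic, for these conclusions it is also enough that $g$ be radial in one coordinate chart of a connected manifold.
\end{rmk}

\begin{rmk}
Theorem \ref{main} remains true if $s$ is only assumed to be a polynomial in $y$. Indeed \eqref{scal} then gives $\psi=y-Ay^{1-n}-By^{2-n}-y^2R(y)$ with $R$ a polynomial, and Lemma \ref{degree} forces $R$ to be constant.
\end{rmk}

\end{document}
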